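\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DK}{\mathcal{D}_K}
\newcommand{\eps}{\varepsilon}

\title{All universal constructions of conservation laws\\ from symmetries and adjoint symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the multilinear formulas which, for every system of evolution equations, turn symmetries, adjoint symmetries and conservation laws into objects of these kinds. A formula may depend on the system, and no invariance is assumed. Every such formula is built from Lie derivatives, the variational derivative and the pairing of a symmetry with an adjoint symmetry. In particular, $m$ symmetries and one adjoint symmetry give exactly $m!\,(1+\frac12+\cdots+\frac1m)$ independent formulas for conservation laws, the conserved density $\sigma^T\rho$ is unique, and adjoint symmetries have no universal commutator. The results hold in every space dimension and for every fixed number $q\ge2$ of components. For $q=1$ they hold for formulas whose validity is a differential consequence of the determining equations.
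\end{abstract}

\section{Introduction}

Noether's theorem turns variational symmetries into conservation laws \cite{Olver}. Without a Lagrangian, a conservation law can still be obtained from a symmetry $\sigma$ together with an adjoint symmetry $\rho$ \cite{Caviglia,Lunev,AncoBluman}. Ma \cite{Ma} gave this construction in explicit form for arbitrary systems; for evolution equations the conserved density is $\sigma^T\rho$. He also asked which commutators can be defined between adjoint symmetries, and showed that one natural candidate fails. Which other constructions work for every system? We answer this question for multilinear constructions on systems of evolution equations, with any number of arguments.

Several constructions are known. The operations of the variational Cartan calculus preserve the objects attached to an evolution equation \cite{KKV}. Anco and Wang \cite{AncoWang,AncoBrackets} found three actions of symmetries on adjoint symmetries, and Anco \cite{AncoBrackets} obtained brackets on certain spaces of adjoint symmetries by fixing one adjoint symmetry and inverting the associated action. The formula for pairs $(\sigma,\rho)$ can miss conservation laws \cite{AncoIncomplete}. These results leave open whether a better formula exists, whether the list of actions is complete, and whether a bracket can be defined without choices. We prove that no universal formula yields a new conservation law outside the span of those given by pairs, that the list of actions is complete, and that every universal bracket is zero.

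The closest classification results concern natural operators in differential geometry. Grozman \cite{Grozman} classified the bilinear ones on tensor fields, and the Helmholtz operator is characterized by naturality in \cite{KolarVitolo,Mikulski}. Markl \cite{Markl} described multilinear operators on vector fields by graph complexes, when the dimension is large compared with the number of arguments. Dotsenko, Mashurov and Sartayev \cite{DMS} recently showed that invariant operations on vector fields on the line are Lie polynomials, and asked which other Lie algebras have this property. Theorem \ref{thm:inv} establishes it for regular operations on evolutionary vector fields, with no restriction on the numbers of variables or arguments.

We borrow the indexing of operations by trees from Butcher series \cite{MMMV,MV}, the insertion of a vertex into a graph from \cite{Markl}, the symbolic method from \cite{GD}, and the use of shears from \cite{AL}. Two things have to be proved before these ideas apply. One is a substitute for classical invariant theory on a space of functions. The other is that a formula which is merely correct must be invariant. This is not automatic, because a given system may have no symmetries on which to test the formula.

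Section 2 classifies invariant operations. Section 3 derives the classification of universal formulas for evolution equations. Section 4 contains three examples, and section 5 discusses the scope of the results.

\section{A classification of invariant operations}

Fix $p,q\ge1$. Let $x\in\R^p$ and $u=(u^1,\dots,u^q)^T$, and let $e_1,\dots,e_q$ be the standard basis of $\R^q$. Let $\A$ be the algebra of everywhere smooth functions of $x$ and finitely many derivatives $u^i_\alpha$, with total derivatives $D_1,\dots,D_p$. We use three spaces,
\[
\X=\A^q,\qquad \Omega=\A^q,\qquad \F=\A/(D_1\A+\cdots+D_p\A),
\]
which will contain symmetries, adjoint symmetries and conserved functionals, respectively. Elements of $\Omega$ and $\F$ are called \emph{covariant}. We write $\int f\,dx$ for the class of $f$, $\delta:\F\to\Omega$ for the variational derivative, and $\langle\sigma,\rho\rangle=\langle\rho,\sigma\rangle=\int\sigma^T\rho\,dx$. The Gateaux derivatives of $a$ are
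\[
a^{(d)}(W_1,\dots,W_d)=\sum\frac{\partial^d a}{\partial u^{i_1}_{\alpha_1}\cdots\partial u^{i_d}_{\alpha_d}}\,
D^{\alpha_1}W_1^{i_1}\cdots D^{\alpha_d}W_d^{i_d},\qquad a'=a^{(1)}.
\]
The Lie derivatives of $\sigma\in\X$, $\rho\in\Omega$ and $T=\int f\,dx\in\F$ along $Y\in\X$ are
\begin{equation}\label{eq:Lie}
L_Y\sigma=\sigma'Y-Y'\sigma,\quad L_Y\rho=\rho'Y+(Y')^*\rho,\quad
L_YT=\int f'Y\,dx=\langle Y,\delta T\rangle .
\end{equation}
The following facts are standard \cite{Olver,Dorfman}. The map $\delta$ is injective and the pairing is nondegenerate. The bracket $[Y,\sigma]=L_Y\sigma$ makes $\X$ a Lie algebra, and \eqref{eq:Lie} defines representations of it. Each $L_Y$ commutes with $\delta$ and obeys the Leibniz rule for the pairing.

A sequence in $\X$ or $\Omega$ \emph{converges} if its differential orders are bounded and it converges with all derivatives on compact sets. A family with finitely many real parameters is \emph{smooth} if its order is bounded and it is jointly smooth. In $\F$ these notions refer to $\delta T$. A map is \emph{regular} if it preserves limits of sequences and smooth families. Expressions built from smooth coefficients, partial and total derivatives, Gateaux operators, their adjoints and homotopy integrals are regular. An element is \emph{polynomial} if it, or a density for it, is polynomial in $x$ and the $u^i_\alpha$. Polynomial elements are dense.

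\begin{definition}
Let $N\ge1$, and let each of $E_1,\dots,E_N,E$ be $\X$, $\Omega$ or $\F$. An invariant operation is a regular $\R$-multilinear map $B:E_1\times\cdots\times E_N\to E$ such that
\begin{equation}\label{eq:inv}
L_YB(a_1,\dots,a_N)=\sum_{v=1}^NB(a_1,\dots,L_Ya_v,\dots,a_N),\qquad Y\in\X .
\end{equation}
\end{definition}

\begin{lemma}\label{le:zero}
Let $B$ be a regular multilinear map with values in $\X$ or $\Omega$ which satisfies \eqref{eq:inv} for all $Y=g(x)$. If $B(a)|_{u=0}=0$ for all polynomial arguments $a=(a_1,\dots,a_N)$, then $B=0$.
\end{lemma}

\begin{proof}
Let $a$ and $g$ be polynomial, and obtain $a(s)$ from $a$ by substituting $u+sg$ for $u$. Then $b(s)=B(a(s))$ is polynomial in $s$ and satisfies $db/ds=b'g$. Hence $b(s)|_{u=(1-s)g}$ does not depend on $s$, and $B(a)|_{u=g}=b(1)|_{u=0}=0$. Every finite jet is the jet of a polynomial $g$, so $B(a)=0$. Density finishes the proof.
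\end{proof}

\begin{lemma}\label{le:cycle}
Every invariant operation $B:\X^m\to\Omega$ is zero.
\end{lemma}

\begin{proof}
In this proof $x$ stands for $x^1$. Let $M_d$ be the space of $d$-linear differential operators with polynomial coefficients, whose arguments and values are $\R^q$-valued functions on $\R^p$. Fix $d_1,\dots,d_m\ge0$, put $M=M_{d_1}\otimes\cdots\otimes M_{d_m}$, and define
\[
b(\mu_1\otimes\cdots\otimes\mu_m)=B\bigl(\mu_1(u,\dots,u),\dots,\mu_m(u,\dots,u)\bigr)\big|_{u=0}.
\]
By Lemma \ref{le:zero} it suffices to show that $b=0$.

Let $y_v$ be the operator on $M$ that multiplies the value of $\mu_v$ by $x$. For each of the $d_1+\cdots+d_m$ argument places $\ell$, let $s_\ell$ multiply the argument in that place by $x$. These operators commute, so $M$ is a module over $\R[s,y]$. Taking $Y=x^ku$ in \eqref{eq:inv} gives
\[
b(\pi_k\mu)=x^kb(\mu),\qquad \pi_k=\sum_\ell s_\ell^k-\sum_vy_v^k,\qquad k\ge0 .
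\]
Thus $b$ vanishes on $\mathfrak aM$, where $\mathfrak a$ is the ideal generated by all $\pi_k-\pi_1^k$.

Let $o(\ell)$ be the factor to which $\ell$ belongs, and put
\[
z_\ell=s_\ell-y_{o(\ell)},\qquad g=\prod_{S\ne\emptyset}\ \sum_{\ell\in S}z_\ell ,
\]
where $S$ runs over sets of places. At a complex zero of $\mathfrak a$, the lists $(s_\ell)$ and $(y_1,\dots,y_m,\pi_1)$ have the same power sums, so they agree up to order. Hence there are distinct places $\ell(v)$ with $s_{\ell(v)}=y_v$. The map $v\mapsto o(\ell(v))$ has a cycle, and the numbers $z_{\ell(v)}=y_v-y_{o(\ell(v))}$ add up to zero around it. So $g$ vanishes at every zero of $\mathfrak a$, and $g^r\in\mathfrak a$ for some $r$ by the Nullstellensatz.

Write the derivatives falling on the place $\ell$ as commuting variables $\xi_{\ell1},\dots,\xi_{\ell p}$. Then $M$ becomes a space of vector-valued polynomials, on which $z_\ell$ acts as $\partial/\partial\xi_{\ell1}$. A nonzero differential operator with constant coefficients is surjective on polynomials. Therefore $M=g^rM\subset\mathfrak aM$, and $b=0$.
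\end{proof}

The other cases are described by trees. Take finitely many vertices $v$, each carrying an argument $a_v$, and suppose that exactly one argument is covariant. A \emph{tree} is a rooted tree on these vertices whose root is the covariant one. If the argument at the root lies in $\Omega$, exactly one child of the root is \emph{marked}. All other children are \emph{ordinary}. If $v$ has ordinary children $c_1,\dots,c_d$, define recursively
\[
W_v=a_v^{(d)}(W_{c_1},\dots,W_{c_d}),
\]
using a density when $a_v\in\F$. The functional of the tree $\tau$ is
\[
E_\tau=\int W_{\rm root}\,dx\qquad\text{or}\qquad E_\tau=\langle W_{\rm marked},W_{\rm root}\rangle ,
\]
according as the argument at the root lies in $\F$ or in $\Omega$.

To an operation with values in $\X$ or $\Omega$ we attach an extra argument $a_0$ from the other of these two spaces. A tree on $\{0,\dots,N\}$ is \emph{admissible} if $0$ has no ordinary children. In that case integration by parts gives $E_\tau=\langle a_0,B_\tau(a_1,\dots,a_N)\rangle$ for a unique regular map $B_\tau$. It satisfies \eqref{eq:inv} for $Y=g(x)$.

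\begin{lemma}\label{le:tree}
Let $B$ be an invariant operation with values in $\X$ or $\Omega$, and let $n$ be the number of covariant arguments among $a_0,\dots,a_N$. If $n\ne1$, then $B=0$. If $n=1$, then $B=\sum c(\tau)B_\tau$, with constant coefficients and admissible trees $\tau$. Moreover, the maps $E_\tau$ on any fixed vertex set are linearly independent.
\end{lemma}

\begin{proof}
The case $n=0$ is Lemma \ref{le:cycle}, so let $n\ge1$.

\emph{Step 1: symbols.} A \emph{wave} of frequency $\kappa\in\R^p$ and degree $d$ is $e^{\kappa\cdot x}$ times a homogeneous polynomial of degree $d$ in the $u^i_\alpha$ with constant coefficients. In $\F$ this refers to a density, and $d\ge1$. We give a wave $d$ ordinary \emph{inputs}. A wave in $\X$ also has one \emph{output}, and a wave in $\Omega$ also has one marked input. Inputs and outputs are called legs. They carry labels $\lambda=(\xi,i)\in\R^p\times\{1,\dots,q\}$, and a labelling is \emph{balanced} if
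\[
\kappa+\sum_{\rm inputs}\xi=\sum_{\rm outputs}\xi .
\]
Put $\phi_\lambda=e^{\xi\cdot x}e_i$. The \emph{symbol} of a wave $a$ assigns to a balanced labelling the value at $x=0$ of $a^{(d)}(\phi_{\lambda_1},\dots,\phi_{\lambda_d})$. Here $\lambda_1,\dots,\lambda_d$ label the ordinary inputs, and the index on the remaining leg, if any, selects the component. The symbol of $T\in\F$ equals that of $\delta T$, so it does not depend on the density. A wave is determined by its symbol. The symbols are exactly the functions of balanced labellings that are polynomial in the $\xi$'s and symmetric in the ordinary inputs.

Let $Y=e^{\eps\cdot x}P(D)u$, with $P$ a matrix polynomial. By \eqref{eq:Lie}, the symbol of $L_Ya$ is obtained by attaching the output of $Y$ to each input of $a$ in turn, and subtracting the term in which the output of $a$, if any, is attached to the input of $Y$. Attaching means multiplying the symbols and summing over the index of the common label.

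We have $L_{D_ju}=-\partial/\partial x^j$ on all three spaces. Hence, for waves $a_v$ of frequencies $\kappa_v$, the function $B(a)|_{u=0}$ is $e^{(\kappa_1+\cdots+\kappa_N)\cdot x}$ times a constant vector. Let $a_0$ be a wave of degree zero such that $\kappa_0+\cdots+\kappa_N=0$. Then
\[
\beta(a_0,\dots,a_N)=a_0^TB(a_1,\dots,a_N)|_{u=0}
\]
is a number. Integration by parts is exact for expressions of total frequency zero at $u=0$, since the resulting fluxes are constant. So, for $Y$ as above, \eqref{eq:inv} gives
\begin{equation}\label{eq:beta}
\sum_{v=0}^N\beta(a_0,\dots,L_Ya_v,\dots,a_N)=0
\end{equation}
whenever the frequencies of $a_0,\dots,a_N,Y$ add up to zero. Call a list of frequencies with sum zero \emph{generic} if distinct subsets have distinct sums, apart from the empty set and the whole list.

\emph{Step 2: only trees contribute.} Fix the degrees and a generic $\kappa=(\kappa_0,\dots,\kappa_N)$. The labellings of all legs that are balanced at every vertex form a finite disjoint union of affine spaces. Let $R$ be its algebra of polynomial functions. By averaging over permutations of the ordinary inputs at each vertex, we regard $\beta$ as a linear functional on $R$. Take $\eps=0$ and $P={\rm diag}(P_1,\dots,P_q)$ in \eqref{eq:beta}. It follows that $\beta$ vanishes on the ideal $\mathfrak b\subset R$ generated by the functions
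\[
h_P=\sum_{\rm inputs}P_i(\xi)-\sum_{\rm outputs}P_i(\xi).
\]
At a complex zero of $\mathfrak b$, the input labels are a rearrangement of the output labels. Matching outputs with inputs of equal label gives a graph with $N+1$ vertices and $N+1-n$ edges. The $\kappa_v$ add up to zero on each component, so the graph is connected. For $n\ge2$ this is impossible, whence $\mathfrak b=R$ and $\beta=0$.

For $n=1$ the graph is an admissible tree $\tau$. The edge from $v$ to its parent carries the frequency $\xi_v=\sum\kappa_w$, summed over $v$ and its descendants. These frequencies are real and pairwise distinct, and $\mathfrak b$ has finitely many zeros. Conversely, each tree with the given degrees and each assignment $\mathbf i$ of indices to its edges determine a zero, up to permutations of ordinary inputs.

Every zero is simple. Indeed, the differentials of the $P_i$ can be prescribed independently at the distinct edge frequencies. A tangent vector annihilated by all $dh_P$ therefore varies the two ends of each edge equally. The balance conditions, applied from the leaves towards the root, force it to vanish. Thus $R/\mathfrak b$ is the algebra of functions on the finite zero set, and
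\begin{equation}\label{eq:ev}
\beta=\sum_{\tau,\mathbf i}c(\tau,\mathbf i,\kappa)\,{\rm ev}_{\tau,\mathbf i},
\end{equation}
where ${\rm ev}_{\tau,\mathbf i}$ is the product of the symbols at the corresponding labelling. These evaluations are linearly independent by polynomial interpolation.

\emph{Step 3: the coefficients depend only on $\tau$.} Apply \eqref{eq:beta} with an arbitrary matrix $P$ and a generic list of $N+2$ frequencies $(\tilde\kappa,\eps)$. Write $\tilde\kappa+\eps_v$ for the generic list obtained by adding $\eps$ to $\tilde\kappa_v$. By \eqref{eq:ev}, the result is a linear relation between evaluations on trees in which $Y$ has been inserted into an edge, say from $v$ to its parent $w$. Each such evaluation arises once from $L_Ya_w$ and once, with the opposite sign, from $L_Ya_v$. These evaluations are again independent, so
\[
c(\tau,\mathbf i',\tilde\kappa+\eps_w)=c(\tau,\mathbf i'',\tilde\kappa+\eps_v)
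\]
whenever $\mathbf i'$ and $\mathbf i''$ agree away from that edge.

If $\kappa$ is generic, then $(\kappa-\eps_w,\eps)$ is generic for all but finitely many $\eps$: a forbidden coincidence of subset sums either determines $\eps$ or contradicts the genericity of $\kappa$. The edge frequencies are linear coordinates for $\kappa$, and passing to $\kappa-\eps_w+\eps_v$ changes only $\xi_v$. So two generic labellings that differ on a single edge have the same coefficient, as both can be compared with a third. Finally, any two generic lists can be joined to a third by changing one edge at a time through generic lists, since the third need only avoid finitely many proper affine subspaces. Hence $c(\tau,\mathbf i,\kappa)=c(\tau)$.

\emph{Step 4: conclusion.} The number $\beta$ formed from $B_\tau$ equals $\sum_{\mathbf i}{\rm ev}_{\tau,\mathbf i}$ if the degree of each $a_v$ is its number of ordinary children in $\tau$, and is zero otherwise. Thus $B-\sum c(\tau)B_\tau$, with an empty sum if $n\ge2$, vanishes at $u=0$ on waves with generic frequencies. By continuity it does so on all waves. Taking limits of difference quotients in the frequencies, it does so on all polynomial arguments. Lemma \ref{le:zero} shows that it is zero.

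The same evaluations show that the $B_\tau$ are linearly independent. For an arbitrary tree $\tau$ and a new argument $a_0\in\X$, the functional $L_{a_0}E_\tau$ is the sum over all ways of attaching a new ordinary leaf $0$ to $\tau$. The resulting trees are admissible, and each of them determines $\tau$. So the $E_\tau$ are independent as well.
\end{proof}

The \emph{marked branch} of a tree consists of the marked child and its descendants. Call a tree \emph{reduced} if no vertex has more than one ordinary child and the marked child, if any, has the least number in the marked branch.

\begin{lemma}\label{le:reduced}
An invariant operation $B=\sum c(\tau)B_\tau$ is zero if $c$ vanishes on all reduced admissible trees.
\end{lemma}

\begin{proof}
Put $c(\tau)=0$ for trees that are not admissible. The functional $\sum c(\tau)E_\tau=\langle a_0,B\rangle$ is invariant in the arguments $a_0,\dots,a_N$. Expand its invariance identity into trees with one more vertex $Y$. On the left of that identity, $Y$ is always a leaf. On the right, the Leibniz rule gives three kinds of terms.
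\begin{itemize}
\item From $a_z'Y$: the vertex $Y$ becomes an ordinary child of $z$ and takes over a subset of the ordinary children of $z$.
\item From $-Y'a_v$: the vertex $Y$ takes the position of $v$, has $v$ as a child, and takes over a subset of the children of $v$. The sign is negative.
\item From $(Y')^*\rho$: the vertex $Y$ becomes the marked child, has the former marked child as a child, and takes over a subset of the ordinary children of the root.
\end{itemize}
Consider a tree in which $Y$ has exactly two children $v,w$. Let $\tau_v$ be obtained by deleting $Y$, putting $v$ in its position and making $w$ a child of $v$. Define $\tau_w$ symmetrically. If $Y$ is an ordinary child, independence of the tree functionals gives
\begin{equation}\label{eq:R1}
c(\tau_v)+c(\tau_w)=c(\tau_{vw}),
\end{equation}
where in $\tau_{vw}$ both $v$ and $w$ are ordinary children of the former parent of $Y$. If $Y$ is marked, it gives
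\begin{equation}\label{eq:R2}
c(\tau_v)+c(\tau_w)=c(\tau'_v)+c(\tau'_w),
\end{equation}
where in $\tau'_v$ the vertex $v$ is marked and $w$ is an ordinary child of the root.

Suppose that $c\ne0$. If the trees have a marked child, choose $\tau$ with $c(\tau)\ne0$ whose marked branch is as small as possible. Subject to this, let the least vertex of the branch be as close to the root as possible. That vertex is then the marked child $v$. Otherwise let $w$ be the child of $v$ leading to it, so that $\tau=\tau_v$. The trees $\tau_v'$ and $\tau_w'$ have smaller marked branches, so \eqref{eq:R2} gives $c(\tau_w)\ne0$, contrary to our choice.

Among the trees with $c\ne0$ whose marked child, if any, is least in its branch, take one with the largest sum of distances to the root. If it had two ordinary siblings, \eqref{eq:R1} would produce another such tree with a larger sum. So it is reduced, a contradiction.
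\end{proof}

For $\sigma_1,\dots,\sigma_m\in\X$ and a word $I=(i_1,\dots,i_k)$, put $L_I=L_{\sigma_{i_k}}\cdots L_{\sigma_{i_1}}$, which is the identity if $I$ is empty. The letter $J$ will always denote a nonempty word $(j_1,\dots,j_r)$ that begins with its least entry. We put
\[
\sigma_J=L_{(j_2,\dots,j_r)}\sigma_{j_1},\qquad H_m=1+\tfrac12+\cdots+\tfrac1m,\qquad H_0=0 .
\]

\begin{theorem}\label{thm:inv}
For all $p,q\ge1$, the invariant operations have the following bases. In each expression, the words together contain each of $1,\dots,m$ exactly once.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l|l}
\text{arguments}&\text{value}&\text{basis}&\text{dimension}\\ \hline
\sigma_1,\dots,\sigma_m&\X&\sigma_J&(m-1)!\\
\sigma_1,\dots,\sigma_m,T&\F&L_IT&m!\\
\sigma_1,\dots,\sigma_m,T&\Omega&\delta L_IT&m!\\
\sigma_1,\dots,\sigma_m,\rho&\F&L_I\langle\sigma_J,\rho\rangle&m!\,H_m\\
\sigma_1,\dots,\sigma_m,\rho&\Omega&L_I\rho,\ \ \delta L_I\langle\sigma_J,\rho\rangle&m!\,(1+H_m)
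\end{array}
\]
Here $\rho\in\Omega$ and $T\in\F$, with $m\ge1$ in the first row and $m\ge0$ in the others. Up to the order of the arguments, invariant operations of every other type are zero.
\end{theorem}

\begin{proof}
The listed operations are invariant by the facts recalled after \eqref{eq:Lie}. Operations of other types vanish by Lemma \ref{le:tree}, applied to $\delta B$ if $B$ has values in $\F$.

Consider values in $\X$ or $\Omega$. By Lemma \ref{le:reduced}, the dimension is at most the number of reduced admissible trees. Such a tree consists of a chain of ordinary children issuing from the root and, if there is a marked child, a marked chain. In the first row the root is $0$ and there is only a marked chain $J$, which gives $(m-1)!$ trees. In the third row there is one chain $(I,0)$, which gives $m!$ trees. In the last row there are two possibilities. If the leaf $0$ is in the marked chain, it is the whole of that chain, which gives $m!$ trees. Otherwise the chains are $J$ and $(I,0)$, which gives
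\[
\sum_{r=1}^m\binom mr(r-1)!\,(m-r)!=m!\,H_m
\]
trees.

Next we check independence. Applying $L_{\sigma_i}$ to a tree functional attaches an ordinary leaf $i$ in all possible ways. Hence the only reduced tree in $\langle a_0,\delta L_IT\rangle=L_{a_0}L_IT$ is the chain $(I,0)$. The trees in $\langle\sigma_J,\rho\rangle$ with marked child $j_1$ arise by always choosing the first term of $L_Y\sigma$ in \eqref{eq:Lie}, so the only reduced one is the chain $J$. This settles the first and third rows.

In the same way, the only reduced tree with marked child $0$ in $\langle a_0,L_I\rho\rangle$ has ordinary chain $I$. Every tree in $L_{a_0}L_I\langle\sigma_J,\rho\rangle$ has its marked child in $J$ and its marked branch containing $J$. The only reduced one with no further vertex in that branch has chains $J$ and $(I,0)$. Each reduced tree just described has coefficient $1$. In a linear relation in the last row, the trees with marked child $0$ therefore force the coefficients of the $L_I\rho$ to vanish. The others vanish by induction on the length of $J$.

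Now let $B$ have values in $\F$. The second row follows from the third, since $\delta$ is injective. In the fourth row, after subtracting a combination of the $L_I\langle\sigma_J,\rho\rangle$, we have $G:=\delta B=\sum c_IL_I\rho$. The Gateaux operator of a variational derivative is self-adjoint, so
\[
\langle\sigma_0,G'\sigma_{m+1}\rangle=\langle\sigma_{m+1},G'\sigma_0\rangle,\qquad \sigma_0,\sigma_{m+1}\in\X .
\]
The tree with marked child $0$ and ordinary chain $(I,m+1)$ has coefficient $c_I$ on the left. On the right, $0$ is never marked. Hence all $c_I$ vanish. Independence in the fourth row follows from that in the last.
\end{proof}

\section{Application to evolution equations}

\subsection{Universal formulas}

Consider a system
\begin{equation}\label{eq:sys}
u_t=K,
\end{equation}
where $K=K(t)$ is a smooth family in $\X$, and put $\DK=\partial/\partial t+L_K$. A smooth family $a(t)$ in $\X$, $\Omega$ or $\F$ is a local symmetry, adjoint symmetry or conserved functional of \eqref{eq:sys}, respectively, exactly when it satisfies the determining equation
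\begin{equation}\label{eq:det}
\DK a=0 .
\end{equation}
Conserved functionals are the same as conservation laws modulo trivial ones.

\begin{definition}\label{def:formula}
Fix $k\ge0$, and write $j^ka=(a,\partial_ta,\dots,\partial_t^ka)$, with partial derivatives in $t$. A formula is an expression
\[
B[K;a_1,\dots,a_N]=B(t;\,j^kK;\,j^ka_1,\dots,j^ka_N),
\]
where $B:\R\times\X^{k+1}\times E_1^{k+1}\times\cdots\times E_N^{k+1}\to E$ is regular and linear in each of its last $N$ blocks.

It is universal if, for every $K$, its value satisfies \eqref{eq:det} whenever $a_1,\dots,a_N$ do. It is formally universal if, for all $K$ and $t_0$, the expression $\DK B[K;a]$ vanishes at $t_0$ whenever all $j^k(\DK a_v)$ vanish at $t_0$.
\end{definition}

A formula may thus involve the coordinates, and it may depend nonlinearly on the system. Formal universality implies universality. It holds when the formula is verified by substituting the determining equations, as in the identity $\DK\langle\sigma,\rho\rangle=\langle\DK\sigma,\rho\rangle+\langle\sigma,\DK\rho\rangle$ behind \cite[Theorem 3.1]{Ma}.

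To use universality alone, we need many systems with many symmetries. Let $\X_{\rm pol}$ be the Lie algebra of polynomial elements of $\X$. A \emph{shear} is an element $fe_i\in\X_{\rm pol}$ in which $f$ involves neither $u^i$ nor its derivatives.

\begin{lemma}\label{le:shear}
If $q\ge2$, the shears generate the Lie algebra $\X_{\rm pol}$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the subalgebra they generate, and write $x$ for $x^1$. By symmetry it suffices to prove that $ge_2\in\mathfrak g$ for every polynomial $g$. We use induction on the degree $d$ of $g$ in the variables $u^2_\alpha$. For $d=0$ we have a shear.

Assume the claim for degrees at most $d$, and let $g$ have such a degree. Choose a multi-index $\gamma$ and a positive integer $n$ greater than the differential order of $g$. Put $f=g\,D_1^nu^1_\gamma$ and
\[
C=\sum_\alpha\frac{\partial f}{\partial u^1_\alpha}D^\alpha=g\,D_1^nD^\gamma+(\text{an operator of order less than }n).
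\]
For $0\le\nu\le n$, the algebra $\mathfrak g$ contains
\[
[x^\nu u^2e_1,\ x^{n-\nu}fe_2]=x^{n-\nu}C(x^\nu u^2)\,e_2-x^nf\,e_1 .
\]
Multiply by $(-1)^\nu\binom n\nu$ and sum over $\nu$. The multiples of $e_1$ cancel. With ${\rm ad}_xC=xC-Cx$, what remains is
\[
\bigl(({\rm ad}_x^nC)u^2\bigr)e_2=(-1)^n\frac{(\gamma_1+n)!}{\gamma_1!}\,g\,u^2_\gamma\,e_2 .
\]
This proves the claim in degree $d+1$.
\end{proof}

\begin{lemma}\label{le:approx}
Let $q\ge2$, $t_0\in\R$ and $K_0,\dots,K_r\in\X_{\rm pol}$. There is a system \eqref{eq:sys}, polynomial in all variables, with the following properties:
\begin{enumerate}
\item[(a)] $\partial_t^jK(t_0)=K_j$ for $0\le j\le r$;
\item[(b)] every polynomial element of $\X$, $\Omega$ or $\F$ is the value at $t_0$ of a solution of \eqref{eq:det} that is polynomial in all variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $Z\in\X_{\rm pol}$ nilpotent if every polynomial element of the three spaces is annihilated by some power of $L_Z$. A shear $fe_i$ is nilpotent. To see this, grade by the degree in the $u^i_\alpha$, and give $e_i$ the weight $-1$ in $\X$ and $+1$ in $\Omega$. The grading is bounded below, and $L_{fe_i}$ lowers it by one.

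For nilpotent $Z$, the operator $U=\exp(sL_Z)$ satisfies $UL_YU^{-1}=L_{UY}$. Hence it preserves the linear span of the nilpotent elements. Taking the coefficient of $s$ shows that this span is a Lie subalgebra. By Lemma \ref{le:shear}, every element of $\X_{\rm pol}$ is a finite sum of nilpotent ones.

The system $K=0$ has property (b). Suppose that $K$ has it, and let $Z$ be nilpotent. Put
\[
U=\exp\Bigl(-\frac{(t-t_0)^{j+1}}{j+1}L_Z\Bigr),\qquad \tilde K=UK+(t-t_0)^jZ .
\]
Then $\mathcal D_{\tilde K}U=U\DK$ and $U$ is the identity at $t_0$, so $\tilde K$ has property (b). Also
\[
\tilde K=K+(t-t_0)^jZ+O\bigl((t-t_0)^{j+1}\bigr).
\]
Finitely many such steps, for $j=0,1,\dots,r$ in turn, give (a).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $p\ge1$. Suppose that $q\ge2$ and $B$ is universal, or that $q\ge1$ and $B$ is formally universal. Then there is a unique linear combination $B_0$ of the operations listed in Theorem \ref{thm:inv}, with constant coefficients, such that
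\[
B[K;a_1,\dots,a_N]=B_0(a_1,\dots,a_N)
\]
for every system \eqref{eq:sys} and all solutions $a_1,\dots,a_N$ of \eqref{eq:det}. For a type not listed there, $B_0=0$. Conversely, every listed operation is formally universal.
\end{theorem}

\begin{proof}
The converse holds because a listed operation satisfies the Leibniz rule for both $\partial_t$ and $L_K$.

Equation \eqref{eq:det} and its $t$-derivatives express $j^ka$ through $a$ and $j^kK$. Substituting these expressions into $B$ gives a regular map $\tilde B(t;K_0,\dots,K_k;b_1,\dots,b_N)$, multilinear in the $b_v$, such that
\begin{equation}\label{eq:shell}
B[K;a]=\tilde B(t;j^kK;a)
\end{equation}
on solutions of \eqref{eq:det}. Let $d_j\tilde B[Z]$ be the derivative of $\tilde B$ with respect to $K_j$ in the direction $Z$. We claim that
\begin{equation}\label{eq:key}
\partial_t\tilde B+\sum_{j=0}^kd_j\tilde B[K_{j+1}]+L_{K_0}\tilde B-\sum_{v=1}^N\tilde B(\dots,L_{K_0}b_v,\dots)=0
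\end{equation}
at every $t_0$, for all polynomial $K_0,\dots,K_{k+1}$ and $b_1,\dots,b_N$.

If $q\ge2$ and $B$ is universal, take the system of Lemma \ref{le:approx} with $r=k+1$, and polynomial solutions with $a_v(t_0)=b_v$. These families lie in finite-dimensional spaces, so the chain rule applies. Applying $\DK$ to \eqref{eq:shell} at $t_0$ gives \eqref{eq:key}.

If $B$ is formally universal, take $K=\sum_{j=0}^{k+1}K_j(t-t_0)^j/j!$. Solving recursively for Taylor coefficients gives polynomials $a_v(t)$ with $a_v(t_0)=b_v$ and $\DK a_v=O((t-t_0)^{k+1})$. Then \eqref{eq:shell} holds up to $O((t-t_0)^2)$, and \eqref{eq:key} follows in the same way.

In \eqref{eq:key}, the element $K_{k+1}$ occurs only in $d_k\tilde B[K_{k+1}]$. Comparison with $K_{k+1}=0$ shows that this term vanishes, so $\tilde B$ does not depend on $K_k$ for polynomial arguments. Repeating the argument removes $K_{k-1},\dots,K_0$. Setting $K_0=0$ then removes $t$. What remains of \eqref{eq:key} is \eqref{eq:inv} with $Y=K_0$. By density, these conclusions extend to all arguments. So $B_0=\tilde B$ is an invariant operation, and Theorem \ref{thm:inv} applies. Uniqueness follows by taking $K=0$ and arguments independent of $t$.
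\end{proof}

\subsection{Conservation laws and commutators}

We identify formulas that agree on solutions of the determining equations.

\begin{corollary}\label{cor:cl}
The following statements hold for the formulas of Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] A formula giving a conservation law from a symmetry and an adjoint symmetry is a constant multiple of $\int\sigma^T\rho\,dx$. With $m$ symmetries there are exactly $m!\,H_m$ independent formulas.
\item[(ii)] Apart from $T\mapsto cT$, every formula for a conservation law takes its values in the span of the functionals $\int\tilde\sigma^T\tilde\rho\,dx$, where $\tilde\sigma$ is a symmetry and $\tilde\rho$ an adjoint symmetry of the system.
\item[(iii)] No nonzero formula gives a conservation law from symmetries alone, or from adjoint symmetries alone.
\end{enumerate}
\end{corollary}

\begin{proof}
Statements (i) and (iii) are read from the table in Theorem \ref{thm:inv}. For (ii), use $L_\sigma T=\langle\sigma,\delta T\rangle$, and note that $\delta T$ is an adjoint symmetry when $T$ is conserved.
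\end{proof}

\begin{corollary}\label{cor:bracket}
Among the formulas of Theorem \ref{thm:main}, those with two or more covariant arguments are zero. In particular, there is no nonzero commutator of adjoint symmetries or of conservation laws, even if symmetries are allowed as further arguments. The formulas giving an adjoint symmetry from a pair $(\sigma,\rho)$ are exactly the linear combinations of
\[
\rho'\sigma+(\sigma')^*\rho\qquad\text{and}\qquad(\rho')^*\sigma+(\sigma')^*\rho .
\]
\end{corollary}

\begin{proof}
No row of the table has two covariant arguments. For $m=1$, the last row consists of $L_\sigma\rho$ and $\delta\langle\sigma,\rho\rangle$, which are the displayed expressions.
\end{proof}

This answers the commutator question of \cite{Ma} in the negative for universal formulas, without using skew-symmetry or the Jacobi identity. The two displayed actions and their difference are those of \cite{AncoWang,AncoBrackets}, so that list is complete. The table also shows that there is no nonzero universal Noether operator $\Omega\to\X$ or inverse Noether operator $\X\to\Omega$.

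\section{Illustrative examples}

\subsection{The wave system}

The right-hand side of $u_t=v_x$, $v_t=u_x$ is the sum of the shears $Z_1=(v_x,0)^T$ and $Z_2=(0,u_x)^T$. With $t_0=0$ and $r=0$, the proof of Lemma \ref{le:approx} gives $K=Z_2+\exp(-tL_{Z_2})Z_1$, that is,
\[
u_t=v_x-tu_{xx},\qquad v_t=u_x+tv_{xx}-t^2u_{xxx}.
\]
This agrees with the wave system at $t=0$. The invertible substitution $w=v-tu_x$, $z=u-tw_x$ turns it into $w_t=z_t=0$. Its symmetries and adjoint symmetries can therefore be prescribed freely at $t=0$, and a universal formula has to be correct on all of them.

\subsection{Burgers' equation}

The local adjoint symmetries of $u_t=2uu_x+u_{xx}$ are constants \cite{Ma}, and its local symmetries are total $x$-derivatives \cite{PBP}. Hence all local pairings $\langle\sigma,\rho\rangle$ vanish, although $\int u\,dx$ is a nontrivial conserved functional. By Corollary \ref{cor:cl}, every formally universal formula for a conservation law also vanishes on the local symmetries and adjoint symmetries of this equation, however many of them it uses. The incompleteness discussed in \cite{AncoIncomplete} thus cannot be removed by passing to another formula of this class.

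\subsection{The Korteweg--de Vries equation}

The equation $u_t=\frac32uu_x+\frac14u_{xxx}$ has the adjoint symmetries $\rho_1=u$ and $\rho_2=\frac32tu+x$. Ma observed that the candidate commutator $(\rho_1')^*\rho_2-(\rho_2')^*\rho_1$ equals $x$, which is not an adjoint symmetry \cite{Ma}. By Corollary \ref{cor:bracket}, no correction terms, even ones involving $K$, make this candidate a nonzero formally universal formula.

Additional structure changes the situation. Here $D_x$ maps adjoint symmetries to symmetries, so $\delta\langle D_x\rho_1,\rho_2\rangle$ is a skew-symmetric product of adjoint symmetries. For the pair above it gives $\delta\int xu_x\,dx=-1$. This product comes from the usual Poisson bracket and depends on a Noether operator of this particular equation.

\section{Conclusion and remarks}

The existence theorem for the density $\sigma^T\rho$ has been extended to a classification of all universal multilinear formulas, with explicit bases. Formulas that are polynomial in their arguments, without constant term, are covered too. Indeed, the solutions of \eqref{eq:det} form vector spaces, so each homogeneous part is universal and can be polarized.

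The assumption $p\ge1$ is necessary. For ordinary differential equations, a product of first integrals is a first integral, and so is the Wronskian in $u$ of three symmetries of a scalar first-order equation. Neither construction has a counterpart in our table. It also matters that $K$ may depend on $t$, since for an autonomous system $K$ is itself a symmetry and can be used as an argument.

A construction valid for arbitrary systems $\Delta=0$ is valid for evolution systems. Our uniqueness and nonexistence statements therefore apply to its restriction, whenever this is a formula in the sense of Definition \ref{def:formula}. They do not apply to constructions with nonlocal values, or to those that invert an operator under a nondegeneracy assumption, such as the brackets of \cite{AncoBrackets}.

For $q=1$ the only shears are functions of $x$, and Lemma \ref{le:shear} fails. We have not decided whether a formula that is universal for scalar equations alone must agree with a formally universal one.

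\begin{thebibliography}{99}

\bibitem{Olver} P.~J. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, New York, 1993.

\bibitem{Caviglia} G. Caviglia, Symmetry transformations, isovectors, and conservation laws, \emph{J. Math. Phys.} 27 (1986), 972--978.

\bibitem{Lunev} F.~A. Lunev, An analogue of the Noether theorem for non-Noether and nonlocal symmetries, \emph{Theor. Math. Phys.} 84 (1990), 816--820.

\bibitem{AncoBluman} S.~C. Anco and G. Bluman, Direct construction of conservation laws from field equations, \emph{Phys. Rev. Lett.} 78 (1997), 2869--2873.

\bibitem{Ma} W.-X. Ma, Conservation laws by symmetries and adjoint symmetries, arXiv:1707.03496.

\bibitem{KKV} P. Kersten, I. Krasil'shchik and A. Verbovetsky, On the integrability conditions for some structures related to evolution differential equations, arXiv:math/0310451.

\bibitem{AncoWang} S.~C. Anco and B. Wang, Geometrical formulation for adjoint-symmetries of partial differential equations, arXiv:2009.00779.

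\bibitem{AncoBrackets} S.~C. Anco, Symmetry actions and brackets for adjoint-symmetries. I: Main results and applications, arXiv:2008.07476.

\bibitem{AncoIncomplete} S.~C. Anco, On the incompleteness of Ibragimov's conservation law theorem and its equivalence to a standard formula using symmetries and adjoint-symmetries, arXiv:1611.02330.

\bibitem{Grozman} P. Grozman, Invariant bilinear differential operators, \emph{Commun. Math.} 30 (2023), no.~3, 129--188.

\bibitem{KolarVitolo} I. Kol\'a\v{r} and R. Vitolo, On the Helmholtz operator for Euler morphisms, \emph{Math. Proc. Cambridge Philos. Soc.} 135 (2003), 277.

\bibitem{Mikulski} W.~M. Mikulski, On naturality of the Helmholtz operator, \emph{Arch. Math. (Brno)} 41 (2005), 145--149.

\bibitem{Markl} M. Markl, Natural differential operators and graph complexes, arXiv:math/0612183.

\bibitem{DMS} V. Dotsenko, F. Mashurov and B. Sartayev, Invariant operations on vector fields on the line are Lie polynomials, arXiv:2611.11900.

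\bibitem{MMMV} R.~I. McLachlan, K. Modin, H. Munthe-Kaas and O. Verdier, B-series methods are exactly the affine equivariant methods, \emph{Numer. Math.} 133 (2016), 599--622.

\bibitem{MV} H. Munthe-Kaas and O. Verdier, Aromatic Butcher series, \emph{Found. Comput. Math.} 16 (2016), 183--215.

\bibitem{GD} I.~M. Gel'fand and L.~A. Dikii, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, \emph{Russian Math. Surveys} 30 (1975), no.~5, 77--113.

\bibitem{AL} E. Anders\'en and L. Lempert, On the group of holomorphic automorphisms of $\mathbb{C}^n$, \emph{Invent. Math.} 110 (1992), 371--388.

\bibitem{Dorfman} I. Dorfman, \emph{Dirac Structures and Integrability of Nonlinear Evolution Equations}, Wiley, Chichester, 1993.

\bibitem{PBP} D.~R. Popovych, A. Bihlo and R.~O. Popovych, Generalized symmetries of Burgers equation, arXiv:2406.02809.

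\end{thebibliography}

\end{document}
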